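\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\MLO}{\mathsf{MLO}}
\newcommand{\MDLO}{\mathsf{MDLO}}
\newcommand{\UM}{\mathsf{UM}}
\newcommand{\DU}{\mathsf{DU}}
\newcommand{\ULO}{\mathsf{ULO}}
\newcommand{\UDLO}{\mathsf{UDLO}}

\title{Metric Linear Orders and O-Minimality via Lipschitz Maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Anderson and Bejarano's approach to o-minimality in continuous logic rests on two results. One provides a complete theory of ultrametric dense linear orders with quantifier elimination. The other describes the quantifier-free predicates in one variable on a metric linear order as regulated functions. We give short, direct proofs of both.

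The first follows, together with approximate categoricity, from one extension lemma for finite bi-Lipschitz maps. For the second, we write down a single connective that approximates the given function. One direction of the second result is false as originally stated. We prove a corrected characterization for all metric linear orders, and determine exactly when the original one holds.
\end{abstract}

\tableofcontents

\section{Introduction}

Classical o-minimality begins with two facts about linear orders. The theory of dense linear orders without endpoints is complete and eliminates quantifiers, and the quantifier-free definable subsets of any linear order are the finite unions of intervals. The second fact gives o-minimality its two equivalent definitions, and the first supplies its basic example.

Anderson and Bejarano \cite{AB} found counterparts of both facts in the continuous logic of \cite{mtfms}. Their objects are \emph{metric linear orders}, that is, linear orders carrying a metric with order-convex balls. The order enters the language through the predicate
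$$r(x,y)=d(x,(-\infty,y]).$$
In this paper we simplify the proofs of these two central theorems. We use no lemma of \cite{AB}, and from continuous logic we need only compactness and the usual test for quantifier elimination. We do not revisit the further results of \cite{AB} on type spaces, definable sets, distality, cyclic orders or valued fields.

\subsection{The Generic Ultrametric Theories}

The theory $\DU$ describes ultrametric spaces in which the distances from each point are dense in $[0,1]$. The theory $\UDLO$ describes ultrametric linear orders in which this happens on both sides of each point. The following is the main result of \cite[Sections 4 and 5]{AB}.

\begin{thm*}[\ref{thm:qe}, \ref{thm:cat}]
The theories $\DU$ and $\UDLO$ are complete and eliminate quantifiers. They are the model companions of the theories of ultrametric spaces and of ultrametric linear orders, respectively. Moreover, $\DU$ is strongly $\overline{GH}$-$\omega$-categorical and $\UDLO$ is strongly $\overline{OGH}$-$\omega$-categorical.
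\end{thm*}

The proof in \cite{AB} first identifies the existentially closed models, by extending maps with small additive error. Quantifier elimination for $\DU$ then comes from earlier work of Conant (see \cite[Section 4.2]{AB}). For $\UDLO$ it comes from amalgamation, which is deduced from a Ramsey theorem of Nguyen Van Th\'e \cite{vanthe} by way of a theorem of Ne\v{s}et\v{r}il \cite{nesetril}. Categoricity takes a further construction, which controls additive and multiplicative errors together. A related Fra\"iss\'e class, with distances as a second sort, has since been studied in \cite{BKKM}.

We keep track of the multiplicative error alone. Every assertion then follows from Lemma \ref{lem:extend}, with no Ramsey theory, amalgamation or analysis of existentially closed models. The ingredients of that lemma are not new: the choice of a nearest point, the avoidance of finitely many distances, and the multiplicative condition all occur in \cite{AB}. Back-and-forth with finite bi-Lipschitz maps was used earlier by Kojman and Shelah \cite{KS}. The simplification is that this one lemma suffices.

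\subsection{Predicates in One Variable}

A real function on a linear order is \emph{strongly regulated} if it can be uniformly approximated by step functions whose steps are intervals, and \emph{weakly regulated} if the steps may be arbitrary order-convex sets. These notions are adapted in \cite{AB} from \cite{bourbaki}. According to \cite[Section 7.1]{AB}, a function $f:M\to[0,1]$ on a metric linear order is quantifier-free definable with parameters in $\{r\}$ if and only if it is metric-continuous and strongly regulated.

The substantial direction is ``if.'' It is proved there by interpolating on each step, in three cases according to which endpoints are metric limit points, and then joining the pieces with a gluing lemma. We instead observe that $f$ is, up to $\varepsilon$, a Lipschitz function of the signed distances to finitely many points. McShane's formula \cite{mcshane} turns this observation into a connective. That formula is a standard tool for Lipschitz approximation, and Iovino \cite{iovino} has recently used it to produce explicit definitions in infinitary real-valued logic.

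The ``only if'' direction fails in general, because a distance function can jump at a cut that has no endpoint (Example \ref{eg:counter}). We call a function \emph{metrically regulated} if it can be uniformly approximated by step functions whose steps end at points or at such jumps. With this notion, the same short argument covers every metric linear order.

\begin{thm*}[\ref{thm:reg}, Corollary \ref{cor:strong}]
Let $M$ be a metric linear order. A function $f:M\to[0,1]$ is quantifier-free definable with parameters in $\{r\}$ if and only if it is metric-continuous and metrically regulated.

In particular, every metric-continuous strongly regulated $f:M\to[0,1]$ is quantifier-free definable. The converse holds exactly when every jump of $M$ has an endpoint, as is the case in metric dense linear orders and under the discrete metric.
\end{thm*}

\section{Continuous Logic Preliminaries}

Our conventions are those of \cite{mtfms,AB}. Structures are nonempty and complete, metrics and predicates take values in $[0,1]$, and every continuous function $[0,1]^n\to[0,1]$ is a connective. A \emph{quantifier-free definable predicate} is a uniform limit of quantifier-free formulas.

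A theory $T$ \emph{eliminates quantifiers} if every formula can be approximated by quantifier-free formulas, uniformly over all models of $T$. A theory $T\supseteq T_0$ in the language of $T_0$ is the \emph{model companion} of $T_0$ if every model of $T_0$ embeds in a model of $T$ and all embeddings between models of $T$ are elementary.

\begin{fact}[{\cite[Proposition 13.2]{mtfms}}]\label{fact:qe}
Suppose that any two finite tuples, taken from any two models of $T$, which give the same values to all atomic formulas also give the same values to all formulas. Then $T$ eliminates quantifiers.
\end{fact}

We also recall Hanson's notion of approximate categoricity.

\begin{defn}[\cite{hansonIso,hansonCat}]
For a set $\Delta$ of formulas, let $\overline\Delta$ be its closure under renaming of variables, quantifiers, connectives that are $1$-Lipschitz for the maximum norm, equivalence modulo $T$, and uniform limits. A \emph{correlation} is a relation $R\subseteq M\times N$ that projects onto both factors. Its \emph{distortion} is the supremum of $|\phi^M(\bar a)-\phi^N(\bar b)|$ over $\phi\in\overline\Delta$ and tuples $\bar a,\bar b$ related coordinatewise by $R$.

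The theory $T$ is \emph{strongly $\overline\Delta$-$\omega$-categorical} if any two separable models admit correlations of arbitrarily small distortion. We put $GH=\{d(x,y)\}$ and $OGH=\{d(x,y),r(x,y)\}$.
\end{defn}

\section{Metric Linear Orders}

This section recalls the theories of \cite{AB} and checks that they have the intended models.

\begin{defn}
A \emph{metric linear order} is a linearly ordered metric space whose open balls are order-convex. Equivalently,
\begin{equation}\label{eq:convex}
x\le y\le z\quad\Longrightarrow\quad \max\bigl(d(x,y),d(y,z)\bigr)\le d(x,z).
\end{equation}
Thus $r(x,y)=d(x,(-\infty,y])$ is $0$ for $x\le y$, and is $d(x,y)$ for $x>y$.
\end{defn}

The theory $\MLO$ says that for all $x,y,z$,
\begin{gather*}
r(x,y)+r(y,x)=d(x,y),\qquad \min\bigl(r(x,y),r(y,x)\bigr)=0,\\
r(x,z)\le r(x,y)+r(y,z).
\end{gather*}
In a model, the relation $r(x,y)=0$ is a linear order. For $x\le y\le z$, the last axiom bounds both $r(y,x)$ and $r(z,y)$ by $r(z,x)$, which is \eqref{eq:convex}. Conversely, in a metric linear order only the last axiom needs checking, and only for $z<x$. It is the triangle inequality if $z\le y\le x$, and follows from \eqref{eq:convex} otherwise.

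\begin{defn}
The theory $\UM$, in the empty language, says that $d$ is an ultrametric. With $p$ ranging over $\Q\cap[0,1]$, define
\begin{align*}
\DU&=\UM\cup\{\sup_x\inf_y|d(x,y)-p|=0\}_p,\\
\MDLO&=\MLO\cup\{\sup_x\inf_y|r(x,y)-p|=0,\ \sup_x\inf_y|r(y,x)-p|=0\}_p,
\end{align*}
and let $\ULO=\UM\cup\MLO$ and $\UDLO=\UM\cup\MDLO$.
\end{defn}

The ordered language of \cite{AB} has one more symbol, with the defining axiom $d_\le(x,z)=\inf_y\max(r(x,y),r(y,z))$. For an ultrametric, the check above gives $r(x,z)\le\max(r(x,y),r(y,z))$, with equality at $y=z$. Hence $d_\le=r$ in every model of $\ULO$, and nothing is lost by omitting this symbol.

To see that these theories are consistent, we use a standard construction \cite{vanthe,gaoshao}.

\begin{eg}\label{eg:model}
Consider the finitely supported functions $\Q\cap(0,1]\to\Z$. For $g\ne h$, let $d(g,h)$ be the largest $p$ with $g(p)\ne h(p)$, and let $g<h$ if $g(p)<h(p)$ at that $p$. This is an ultrametric linear order. Changing $g(p)$ by $\pm1$ gives points at distance $p$ on both sides of $g$. The predicate $r$ is Lipschitz by the axioms of $\MLO$, so it extends to the completion, where the axioms continue to hold by continuity. The completion is therefore a model of $\UDLO$, and its metric reduct is a model of $\DU$.
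\end{eg}

\section{The Ultrametric Case}

Throughout this section, $(T_0,T)$ is either $(\UM,\DU)$ or $(\ULO,\UDLO)$. In the first case, all mentions of the order and of $r$ are to be ignored.

\subsection{Extending Finite Maps}

\begin{defn}
Let $M,N\vDash T_0$ and $\lambda>1$. A \emph{$\lambda$-map} from $M$ to $N$ is an increasing map $f$ from a finite subset of $M$ into $N$ such that
$$\lambda^{-1}d(a,b)<d(fa,fb)<\lambda\, d(a,b)$$
for all distinct $a,b$ in its domain.
\end{defn}

The inverse of a $\lambda$-map is a $\lambda$-map. Since distances are at most $1$, a $\lambda$-map changes the values of $d$ and $r$ by at most $\lambda-1$.

\begin{lem}\label{lem:extend}
Let $M\vDash T_0$, $N\vDash T$ and $x\in M$. Every $\lambda$-map $f$ from $M$ to $N$ extends to a $\lambda$-map defined at $x$.
\end{lem}
\begin{proof}
We may assume that the domain $A$ of $f$ is nonempty and omits $x$. Let $a\in A$ be nearest to $x$, and put $\rho=d(x,a)$. By \eqref{eq:convex} we can choose $a$ so that no point of $A$ lies strictly between $a$ and $x$. Reversing both orders if necessary, assume $a<x$. For $b\in A$ we have
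\begin{equation}\label{eq:source}
d(x,b)=\max\bigl(\rho,d(a,b)\bigr).
\end{equation}
Indeed, $\le$ is the ultrametric inequality, while $\rho\le d(x,b)$ and so $d(a,b)\le\max(\rho,d(x,b))=d(x,b)$.

By the density axioms, choose $y>fa$ in $N$ such that $t=d(y,fa)$ lies in $(\rho/\lambda,\rho)$, and is so close to $\rho/\lambda$ that none of the finitely many numbers $d(fa,fb)$ lies in $(\rho/\lambda,t]$. For $b\in A$ we have $t\ne d(fa,fb)$, so the ultrametric inequality is an equality:
\begin{equation}\label{eq:target}
d(y,fb)=\max\bigl(t,d(fa,fb)\bigr).
\end{equation}
Comparing \eqref{eq:source} and \eqref{eq:target} term by term gives $\lambda^{-1}d(x,b)<d(y,fb)<\lambda\, d(x,b)$.

Finally, we check the order. If $b<x$, then $b\le a$, so $fb\le fa<y$. If $b>x$, then $d(a,b)\ge\rho$, so $d(fa,fb)$ exceeds $\rho/\lambda$ and therefore exceeds $t$. As $fb>fa$, \eqref{eq:convex} gives $fb>y$. Thus we may send $x$ to $y$.
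\end{proof}

\subsection{Quantifier Elimination and Model Companions}

The usual back-and-forth induction now shows that $\lambda$-maps nearly preserve all formulas.

\begin{lem}\label{lem:formulas}
For every formula $\phi(\bar x)$ and $\varepsilon>0$ there is $\lambda>1$ such that
$$|\phi^M(\bar a)-\phi^N(f\bar a)|\le\varepsilon$$
whenever $M,N\vDash T$ and $f$ is a $\lambda$-map from $M$ to $N$ defined on $\bar a$.
\end{lem}
\begin{proof}
We induct on $\phi$. For atomic formulas, take $\lambda=1+\varepsilon$. For a connective, use its uniform continuity and take the least of the resulting values of $\lambda$ for its arguments.

If $\lambda$ works for $\psi(\bar x,y)$ and $\varepsilon$, then it works for $\phi=\inf_y\psi$. Indeed, Lemma \ref{lem:extend} extends $f$ to any given $c\in M$, and then
$$\phi^N(f\bar a)\le\psi^N(f\bar a,fc)\le\psi^M(\bar a,c)+\varepsilon.$$
Take the infimum over $c$, and apply the same reasoning to $f^{-1}$. This also covers $\sup_y\psi=1-\inf_y(1-\psi)$.
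\end{proof}

\begin{thm}\label{thm:qe}
The theories $\DU$ and $\UDLO$ are complete, eliminate quantifiers, and are the model companions of $\UM$ and $\ULO$, respectively.
\end{thm}
\begin{proof}
If tuples $\bar a,\bar b$ from models of $T$ agree on atomic formulas, then $\bar a\mapsto\bar b$ is a $\lambda$-map for every $\lambda>1$. By Lemma \ref{lem:formulas}, they agree on all formulas, so $T$ eliminates quantifiers by Fact \ref{fact:qe}. The case of empty tuples shows that all models agree on all sentences. As $T$ has a model $N$ by Example \ref{eg:model}, it is complete.

Embeddings between models of $T$ are elementary by quantifier elimination, so it remains to embed a given $M\vDash T_0$ in a model of $T$. By Lemma \ref{lem:extend}, each finite subset of $M$ is the domain of a $\lambda$-map to $N$, for every $\lambda>1$. Hence, with new constants $c_a$, the set of conditions
$$T\cup\bigl\{|\theta(c_a,c_b)-\theta^M(a,b)|\le 1/n \;:\; \theta\in\{d,r\},\ a,b\in M,\ n\ge1\bigr\}$$
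is finitely satisfiable. By compactness it has a model, and $a\mapsto c_a$ embeds $M$ in that model.
\end{proof}

\subsection{Approximate Categoricity}

\begin{thm}\label{thm:cat}
For any separable $M,N\vDash T$ and $\lambda>1$, there is an increasing $\lambda$-bi-Lipschitz bijection $M\to N$. Consequently, $\DU$ is strongly $\overline{GH}$-$\omega$-categorical and $\UDLO$ is strongly $\overline{OGH}$-$\omega$-categorical.
\end{thm}
\begin{proof}
Starting from the empty map, apply Lemma \ref{lem:extend} alternately to the map and to its inverse, along countable dense subsets of $M$ and $N$. The union is a bijection $F$ between dense subsets such that
$$\lambda^{-1}\theta(a,b)\le\theta(Fa,Fb)\le\lambda\,\theta(a,b)\qquad\text{for }\theta\in\{d,r\}.$$
As $M$ and $N$ are complete, $F$ and $F^{-1}$ extend to mutually inverse Lipschitz maps between them. The inequalities persist by continuity, and the one for $r$ shows that the extension, still denoted $F$, is increasing.

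The bound $|\phi^M(\bar a)-\phi^N(F\bar a)|\le\lambda-1$ holds for $d$ and $r$. It is preserved by quantifiers because $F$ is a bijection, and it is clearly preserved by the other operations defining $\overline\Delta$. So the graph of $F$ is a correlation of distortion at most $\lambda-1$.
\end{proof}

\section{Regulated Functions and o-Minimality}

From now on, $M$ is any metric linear order, and \emph{quantifier-free definable} means quantifier-free definable with parameters in the language $\{r\}$. For $a\in M$, the \emph{signed distance}
$$s_a(x)=r(x,a)-r(a,x)$$
equals $d(x,a)$ for $x\ge a$ and $-d(x,a)$ for $x\le a$. It is nondecreasing by \eqref{eq:convex}.

\subsection{Cuts}

\begin{defn}
A \emph{cut} is a partition $(L,U)$ of $M$ into nonempty sets with $L<U$. It is \emph{principal} if it has an \emph{endpoint}, meaning a greatest element of $L$ or a least element of $U$. It is a \emph{jump} if $\sup_L s_a<\inf_U s_a$ for some $a\in M$.

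A function $f:M\to\R$ is \emph{regulated by} a family of cuts if, for each $\varepsilon>0$, there are finitely many cuts in the family such that $|f(x)-f(y)|\le\varepsilon$ whenever none of them separates $x$ from $y$. We call $f$
\begin{itemize}
\item \emph{strongly regulated} if it is regulated by the principal cuts,
\item \emph{metrically regulated} if it is regulated by the principal cuts and the jumps,
\item \emph{weakly regulated} if it is regulated by all cuts.
\end{itemize}
\end{defn}

Equivalently, $f$ is a uniform limit of functions that are constant on the pieces determined by finitely many cuts of the family. Principal cuts bound intervals (with endpoints in $M\cup\{\pm\infty\}$, and including singletons), while arbitrary cuts bound order-convex sets. So the strong and weak notions are those of \cite[Section 6]{AB}.

\subsection{Quantifier-Free Definable Predicates}

\begin{thm}\label{thm:reg}
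A function $f:M\to[0,1]$ is quantifier-free definable if and only if it is metric-continuous and metrically regulated.
\end{thm}
\begin{proof}
$(\Leftarrow)$ Fix $\varepsilon>0$, and take cuts $(L_1,U_1),\dots,(L_n,U_n)$ as in the definition. If $n=0$, then $f$ is within $\varepsilon$ of a constant, so assume $n\ge1$. For each $i$ there are $a_i\in M$ and $\delta_i>0$ such that, for $x\in L_i$ and $y\in U_i$,
$$s_{a_i}(y)-s_{a_i}(x)<\delta_i\quad\Longrightarrow\quad|f(x)-f(y)|\le\varepsilon.$$
For a principal cut, let $a_i$ be an endpoint. Then $s_{a_i}(y)-s_{a_i}(x)=d(x,a_i)+d(a_i,y)$, so the implication follows from continuity of $f$ at $a_i$. For a jump, choose $a_i$ and $\delta_i$ so that its hypothesis never holds.

Put $\delta=\min_i\delta_i$ and $s=(s_{a_1},\dots,s_{a_n})$, and give $\R^n$ the maximum norm. If $\|s(x)-s(y)\|<\delta$, then $|f(x)-f(y)|\le\varepsilon$, whether or not one of the cuts separates $x$ from $y$. Since $f$ takes values in $[0,1]$, it follows that for all $x,y\in M$,
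\begin{equation}\label{eq:lip}
|f(x)-f(y)|\le\varepsilon+\delta^{-1}\|s(x)-s(y)\|.
\end{equation}
Following McShane, define $u:\R^n\to[0,1]$ by
$$u(v)=\min\Bigl(1,\ \inf_{y\in M}\bigl(f(y)+\delta^{-1}\|v-s(y)\|\bigr)\Bigr).$$
This is an infimum of $\delta^{-1}$-Lipschitz functions of $v$, so it is continuous. Thus $u(s(x))$ is a quantifier-free formula: it is the connective $(p,q)\mapsto u(p-q)$ on $[0,1]^{2n}$, applied to the atomic formulas $r(x,a_i)$ and $r(a_i,x)$. Taking $y=x$ gives $u(s(x))\le f(x)$, and \eqref{eq:lip} gives $u(s(x))\ge f(x)-\varepsilon$.

$(\Rightarrow)$ Definable predicates are metric-continuous. Being metrically regulated is preserved by uniform limits, and also by connectives, as we see by using uniform continuity and pooling the cuts for the arguments. Every atomic formula in $x$ is constant or a continuous function of some $s_a$, so it suffices to treat $s_a$.

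Fix $\varepsilon>0$. Consider the finitely many intervals $[\alpha,\beta]=[k\varepsilon/2,(k+1)\varepsilon/2]$, with $k\in\Z$, for which $\{s_a<\alpha\}$ and $\{s_a>\beta\}$ are both nonempty. For each, we choose a cut separating these two sets. If $s_a(b)\in[\alpha,\beta]$ for some $b$, we take the principal cut with lower part $(-\infty,b]$. Otherwise the two sets themselves form a cut, which is a jump. If $s_a(y)-s_a(x)>\varepsilon$, then one of these intervals lies strictly between $s_a(x)$ and $s_a(y)$, so a chosen cut separates $x$ from $y$.
\end{proof}

\subsection{Strongly Regulated Predicates}

We now recover the characterization stated in \cite{AB}, in every case where it is true.

\begin{cor}\label{cor:strong}
Let $M$ be a metric linear order.
\begin{enumerate}
\item Every metric-continuous strongly regulated $f:M\to[0,1]$ is quantifier-free definable. Every quantifier-free definable $f:M\to[0,1]$ is metric-continuous and weakly regulated.
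\item The quantifier-free definable functions $M\to[0,1]$ are exactly the metric-continuous strongly regulated ones if and only if every jump of $M$ is principal.
\item Every jump is principal if $M\vDash\MDLO$, if the metric is $\{0,1\}$-valued, or if the order is Dedekind complete.
\end{enumerate}
\end{cor}
\begin{proof}
Part (1) and the ``if'' direction of (2) are immediate from Theorem \ref{thm:reg}. Suppose that $s_a$ witnesses a nonprincipal jump $(L,U)$. Given finitely many principal cuts, none is equal to $(L,U)$, so one of the pieces they determine meets both $L$ and $U$. On that piece $s_a$ varies by at least $\inf_U s_a-\sup_L s_a$. Hence the quantifier-free formula $(1+s_a)/2$ is not strongly regulated.

For (3), in a model of $\MDLO$ each $s_a$ has dense range in $[-1,1]$, so there are no jumps. Under a $\{0,1\}$-valued metric, any jump witnessed by $s_a$ has $a$ as an endpoint. In a Dedekind complete order, all cuts are principal.
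\end{proof}

The condition in (2) can fail. The argument in \cite[Section 7.1]{AB} uses that monotone functions are strongly regulated, but in general a bounded monotone function is only weakly regulated.

\begin{eg}\label{eg:counter}
Give $\Q$ its usual order. Let distinct points have distance $1/2$ if they lie on the same side of $\sqrt2$, and distance $1$ otherwise. This is a complete ultrametric whose balls are the singletons, the two sides of $\sqrt2$, and $\Q$, so we have a model of $\ULO$. The atomic formula $r(x,0)$ equals $1/2$ for $0<x<\sqrt2$ and $1$ for $x>\sqrt2$. In any finite partition of $\Q$ into intervals with rational or infinite endpoints, it takes both values on one piece. So it is not strongly regulated.
\end{eg}

Replacing ``strongly'' by ``weakly'' would not repair the original statement. Under the $\{0,1\}$-valued metric on $\Q$, the characteristic function of $\{x:x>\sqrt2\}$ is continuous and weakly regulated, but by Corollary \ref{cor:strong} it is not quantifier-free definable.

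In \cite[Section 7.2]{AB}, an expansion of a metric linear order is called \emph{o-minimal} under either of two conditions on its definable predicates in one variable, with parameters: that they be quantifier-free definable in $\{r\}$, or that they be strongly regulated. Our results combine to give the following.

\begin{cor}
The two conditions for o-minimality are equivalent in every expansion of a metric linear order whose jumps are principal, and in particular in every expansion of a model of $\MDLO$. Every model of $\UDLO$ satisfies both.
\end{cor}
\begin{proof}
Definable predicates are metric-continuous, so the equivalence follows from Corollary \ref{cor:strong}. Models of $\UDLO$ satisfy the first condition by Theorem \ref{thm:qe}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AB}
A.~Anderson and D.~Bejarano.
Metric linear orders and o-minimality.
arXiv:2510.11857, 2025.

\bibitem{BKKM}
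A.~Barto\v{s}, W.~Kubi\'s, A.~Kwiatkowska and M.~Malicki.
Universal homogeneous two-sorted ultrametric spaces.
arXiv:2605.13608, 2026.

\bibitem{mtfms}
I.~Ben Yaacov, A.~Berenstein, C.~W.~Henson and A.~Usvyatsov.
Model theory for metric structures.
In \emph{Model Theory with Applications to Algebra and Analysis, Vol.~2}, London Math. Soc. Lecture Note Ser. 350, pages 315--427. Cambridge University Press, 2008.

\bibitem{bourbaki}
N.~Bourbaki.
\emph{Fonctions d'une variable r\'eelle}.
Hermann, 1976.

\bibitem{gaoshao}
S.~Gao and C.~Shao.
Polish ultrametric Urysohn spaces and their isometry groups.
\emph{Topology Appl.}, 158:492--508, 2011.

\bibitem{hansonCat}
J.~Hanson.
Approximate categoricity in continuous logic.
arXiv:2011.00589, 2020.

\bibitem{hansonIso}
J.~Hanson.
Approximate isomorphism of metric structures.
arXiv:2011.00588, 2020.

\bibitem{iovino}
J.~Iovino.
A Stone--Weierstrass theorem for Polish spaces, given by logic.
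arXiv:2611.08901, 2026.

\bibitem{KS}
M.~Kojman and S.~Shelah.
Almost isometric embeddings of metric spaces.
arXiv:math/0406530, 2004.

\bibitem{mcshane}
E.~J.~McShane.
Extension of range of functions.
\emph{Bull. Amer. Math. Soc.}, 40:837--842, 1934.

\bibitem{nesetril}
J.~Ne\v{s}et\v{r}il.
Ramsey classes and homogeneous structures.
\emph{Combin. Probab. Comput.}, 14:171--189, 2005.

\bibitem{vanthe}
L.~Nguyen Van Th\'e.
Ramsey degrees of finite ultrametric spaces, ultrametric Urysohn spaces and dynamics of their isometry groups.
arXiv:0710.2347, 2007.

\end{thebibliography}

\end{document}
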